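\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\aut}{\mathfrak{aut}_d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dof}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[Holonomy and isometries of the rigid c-map]{On the holonomy and the
isometries of hyper K\"ahler manifolds associated to Lagrangean submanifolds
of $T^*\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigid c-map turns a Lagrangean pseudo K\"ahler submanifold
$M\subset T^*\C^n$ of complex signature $(k,l)$ into a metric on $T^*M$ with
holonomy contained in $Sp(k,l)$. We compute the holonomy algebra for every $M$
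and give a necessary and sufficient condition for the holonomy to be all of
$Sp(k,l)$. For cones satisfying this condition we find all local isometries:
the metric determines the cone and is never locally homogeneous. Without the
cone condition, homogeneity does occur. For all $k,l\ge 10$ with $k+l>20$, and
for $(k,l)=(7,6)$, we obtain a left invariant metric with holonomy exactly
$Sp(k,l)$ on a solvable Lie group. Finally, the metric on the bundle of
intermediate Jacobians of a Calabi Yau 3-fold is either flat or has holonomy
$Sp(1,h^{2,1})$, and in the second case it determines the real variation of
Hodge structure up to conjugation.
\end{abstract}
\maketitle

\section*{Introduction}
Cecotti, Ferrara and Girardello \cite{CFG} found a hyper K\"ahler metric on the
cotangent bundle of a special K\"ahler manifold. Cort\'es \cite{Co} established
this \emph{rigid c-map} for Lagrangean pseudo K\"ahler submanifolds
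$M\subset T^*\C^n$ of any complex signature $(k,l)$: the holonomy of $T^*M$ is
contained in $Sp(k,l)$. Looking for examples of the least possible
cohomogeneity, he obtained a group of cohomogeneity one for certain cones of
signature $(1,n)$, and he applied the construction to intermediate Jacobians.
Intrinsic versions of the construction are given in \cite{Fr,Hi,ACD}. The
curvature and the lifting of symmetries are studied in \cite{CST1,CST2,MS}.

We first replace the inclusion of holonomy groups by an exact statement. The
holonomy algebra is read off from the Gauss map of $M$. The holonomy equals
$Sp(k,l)$ if and only if no proper nonzero subspace is compatible with all the
splittings $T_uM\oplus\overline{T_uM}$, see Thm.~\ref{holThm}.

Next we show that a cone with this property has no hidden symmetries. Every
local isometry of $T^*M$ preserves the fibration and comes from a linear map,
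see Thm.~\ref{isoThm}. Hence the c-map is injective on such cones, up to
conjugation, and the full isometry group has cohomogeneity at least one. In
particular, the examples of \cite{Co} have holonomy $Sp(1,n)$ and cohomogeneity
exactly one, see Cor.~\ref{cohomCor}.

For general $M$ the cohomogeneity can be lowered to zero without losing any
holonomy. We construct homogeneous examples with holonomy $Sp(k,l)$ for all
$k,l\ge10$ with $k+l>20$, with no restriction on $k/l$, and one of real
dimension $52$, see Thm.~\ref{homThm}. This is impossible in definite signature,
where homogeneous Ricci flat metrics are flat \cite{AK}. The indefinite hyper
K\"ahler symmetric spaces of \cite{AC1,KO} are homogeneous, but their holonomy
is solvable. The remaining indefinite signatures are not decided here, see
Rem.~\ref{openRem}.

Finally, we determine the holonomy of the bundle of intermediate Jacobians for
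every Calabi Yau 3-fold, and we prove a Torelli theorem for its metric, see
Thm.~\ref{JacThm}.

\tableofcontents

\section{The holonomy of the canonical metric on the cotangent bundle of a
Lagrangean pseudo K\"ahler submanifold}
As in \cite{Co}, let $(V,\omega)$ be a complex symplectic vector space of
dimension $2n$. Let $\tau$ be a real structure such that $\omega$ is real on the
fixed space $V^\tau$, and put $\gamma=i\,\omega(\cdot,\tau\cdot)$. Throughout,
$M\subset V$ is a connected complex Lagrangean submanifold on which $\gamma$ is
nondegenerate, of complex signature $(k,l)$. Then
\[ V=T_uM\oplus\tau T_uM\qquad\mbox{for all }u\in M. \]
The {\bf Weil operator} $J=J_u\in Sp(V^\tau)$ acts by $i$ on the first summand
and by $-i$ on the second.

The map $x=u+\tau u$ is a local diffeomorphism from $M$ to $V^\tau$. We use it
to identify $\xi\in T_uM$ with $X=\xi+\tau\xi\in V^\tau$, and we write
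$\partial_X$ for the corresponding derivative. The metric of $M$ becomes
\[ g(X,Y)=\tfrac12\,\omega(JX,Y). \]
The {\bf canonical metric} on $N=M\times V^\tau\ni(u,y)$ is
\begin{equation}\label{GEqu} g(dx,dx)+g(dy,dy). \end{equation}

\begin{rem}
This is the metric $G$ of \cite[Thm.~1.5]{Co}; cf.\ \cite{Fr,Hi}. Indeed, let
$M$ be the graph of $dF$ and write $y=\sqrt2\,(v^j,v_j)$. Identify $(u,y)$ with
the covector whose components are $-i(v_j-\sum_mF_{jm}v^m)$. The formulas for
$G$ in \cite{Co} then read
\[ G=\sum g_{jm}dz^jd\bar z^m+2\sum g^{jm}\theta_j\bar\theta_m,\qquad
\theta_j=-i\Big(dv_j-\sum_mF_{jm}dv^m\Big), \]
which is (\ref{GEqu}). No assumption of general position is needed for
(\ref{GEqu}).
\end{rem}

We trivialize $TN=N\times V$ by $e=X+iY$, where $X=dx$ and $Y=dy$. Then
(\ref{GEqu}) is the real part of the Hermitian extension $g_\C$ of $g$ to $V$.
Define
\[ A_X=\tfrac12J^{-1}\partial_XJ,\qquad A_{X+iY}=A_X+iA_Y. \]
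The following lemma is the usual formula for the tube over a Hessian manifold,
cf.\ \cite{AC2}.

\begin{lemma}\label{LCLemma}
We have $A_X\in\fsp(V^\tau)$, $A_XY=A_YX$ and $A_XJ=-JA_X=A_{JX}$. The Levi
Civita connection of $N$ is $\nabla_e=\partial_e+A_e$. It preserves $\omega$ and
$g_\C$, whose common stabilizer is the real form $Sp(k,l)$ of $Sp(V)$.
\end{lemma}
\begin{proof}
Since $J\in Sp(V^\tau)$ and $J^2=-1$, the operator $A_X$ lies in $\fsp(V^\tau)$
and anticommutes with $J$. The operator $J$ is the Jacobian of the map
$x\mapsto i(u-\tau u)$, so $A_XY=A_YX$. It follows that
$A_{JX}Y=A_YJX=-JA_XY$.

The symmetry of $A$ makes $\nabla$ torsion free. From
$\partial_Xg=2g(A_X\cdot,\cdot)$ we see that $A_X$ is selfadjoint and $iA_Y$ is
skew for $g_\C$. Hence $\nabla g_\C=0$. Finally $\nabla\omega=0$, because
$A_e\in\fsp(V)$.
\end{proof}

\begin{dof}
$M$ is called {\bf simple} if no complex subspace $0\ne W\ne V$ is invariant
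under all the $J_u$, that is, satisfies
$W=(W\cap T_uM)\oplus(W\cap\tau T_uM)$ for all $u\in M$.
\end{dof}

Let $\fa\subset\fsp(V)$ be the complex Lie algebra generated by the $A_X(u)$
with $X\in V^\tau$ and $u\in M$.

\begin{thm}\label{holThm}
\begin{itemize}
\item[(i)] At every point of $N$, the complexified holonomy algebra is the ideal
$\fh$ of $\fa$ generated by the differences $A_X(u)-A_X(u')$. It contains
$[\fa,\fa]$.
\item[(ii)] The holonomy group of $N$ is $Sp(k,l)$ if and only if $M$ is simple.
\end{itemize}
\end{thm}

For (ii) we use the following consequence of Cartan's classification
\cite{Ca,KN}. \emph{Let $\fa\subset\mathfrak{gl}(V)$ be an irreducible complex
Lie algebra whose first prolongation
$(V^*\otimes\fa)\cap(S^2V^*\otimes V)$ is nonzero. Then $\fa$ contains the
identity, or $\fa=\mathfrak{sl}(V)$, or $\fa$ is the full symplectic algebra of
a symplectic form on $V$.}

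\begin{proof}
(i) The Maurer--Cartan equation for $J^{-1}dJ$ reads
$\partial_XA_Y-\partial_YA_X=-2[A_X,A_Y]$. Therefore the curvature is
\[ R(X,Y)=R(iX,iY)=-[A_X,A_Y],\qquad
R(X,iY)=i\big(\partial_XA_Y+[A_X,A_Y]\big). \]
Its values at $u$ span the same complex space as the $\partial_XA_Y(u)$, and
this space contains all $[A_X,A_Y](u)$. In particular $[\fa,\fa]\subset\fh$.

Let $\fh_p\subset\fsp(V)$ be the complex span of the holonomy algebra at
$p\in N$. The curvature takes values in $\fh$, and parallel transports lie in
the connected group generated by $\fa$. So $\fh_p\subset\fh$ by the
Ambrose--Singer theorem.

The $\fh_p$ form a parallel subbundle of $N\times\fsp(V)$. Translations in $y$
are isometries whose differential is the identity of $V$, so $\fh_p$ depends
only on $u$. If $C=C(u)$ is a local section of this subbundle, then so are
\[ \nabla_{iY}C=i[A_Y,C]\qquad\mbox{and}\qquad\nabla_XC=\partial_XC+[A_X,C]. \]
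Hence $[A_Y,C]$ and $\partial_XC$ are sections. Thus $\fh_p$ is independent of
$p$ and is an ideal of $\fa$. It contains all $\partial_XA_Y$, so it contains
$\fh$.

(ii) A subspace invariant under all $J_u$ is invariant under $\fa$. So
$\fh=\fsp(V)$ implies that $M$ is simple.

Conversely, let $M$ be simple. Then $J$ is not constant, so $A\ne0$. Suppose
that $0\ne W\ne V$ is $\fa$-invariant. Since $\partial_XJ=2JA_X$, the subspace
$W'=J_uW$ does not depend on $u$. Both $W\cap W'$ and $W+W'$ are invariant
under all $J_u$, so $V=W\oplus W'$. Now
\[ JA_XW=-A_{JX}W\subset W\cap W'=0, \]
and consequently $A_XW'=-JA_XW=0$. This contradicts $A\neq0$.

Thus $\fa\subset\fsp(V)$ is irreducible. By Lemma~\ref{LCLemma}, $A(u)$ belongs
to its first prolongation for every $u$. Hence $\fa=\fsp(V)$, and
$\fh=\fsp(V)$ by (i). Since $Sp(k,l)$ is connected, it is the holonomy group.
\end{proof}

The next proposition covers the cones $M(p)$ and $M(\Psi)$ of
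\cite[Thm.~2.3]{Co}.

\begin{prop}\label{cubicProp}
Let $h$ be a real cubic form in $n-1$ variables with $\det h''\not\equiv0$. If
$M$ is an open subset of the graph of $dF$, where
$F=h(z^1,\dots,z^{n-1})/z^0$, then $M$ is simple.
\end{prop}
\begin{proof}
Write $V=\C^n\oplus L_\infty$ with $L_\infty=(\C^n)^*$. The tangent space $L_t$
over the point $(1,t)$ is the graph of
\[ F''(t)=\begin{pmatrix}2h(t)&-h'(t)^T\\-h'(t)&h''(t)\end{pmatrix},\qquad
\det F''=\tfrac12h\det h''. \]
Moreover $\tau L_t=L_{\bar t}$.

Let $W\ne0$ be invariant under all $J_u$, and let $d$ be the value of
$\dim W\cap L_t$ for Zariski generic $t$. Then $\dim W=2d$. For generic $t$ we
have $L_{rt}\to L_\infty$ as $r\to\infty$, so $W_2=W\cap L_\infty$ has dimension
at least $d$. The projection $W_1\subset\C^n$ of $W$ also has dimension at least
$d$, since $W\cap L_t$ injects into it. So both dimensions equal $d$, and
$(w,F''(t)w)\in W$ for all $w\in W_1$ and all $t$. As $F''(0)=0$, this gives
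$F''(t)W_1\subset W_2$.

Separating the degrees in $t$, we find that for $w=(w_0,w')\in W_1$ the space
$W_2$ contains
\[ (w_0,0),\qquad(h'(t)w',\,w_0h'(t)),\qquad(0,h''(t)w'). \]
If $w_0=0$ on $W_1$, these vectors span a space of dimension at least $d+1$,
which is impossible. So $w_0\neq0$ for some $w$. Then they span $L_\infty$, and
$W=V$.
\end{proof}

\section{The isometries of the manifolds associated to Lagrangean cones}
We use the semi-flat Darboux coordinates, cf.\ \cite{GMN}:
\[ w_\zeta=\zeta^{-1}u+iy+\zeta\,\tau u:\;N\to V,\qquad\zeta\in\C^*. \]
Since $M$ is Lagrangean,
\[ \varpi_\zeta:=w_\zeta^*\omega=\zeta^{-1}\varpi_++\varpi_0+\zeta\varpi_-,
\qquad\varpi_-=-\overline{\varpi}_+. \]
On vectors $e=X+iY$ and $e'=X'+iY'$, with $X=\xi+\tau\xi$ and
$X'=\xi'+\tau\xi'$, one finds
\begin{gather*}
\varpi_+=i\omega(\xi,Y')+i\omega(Y,\xi'),\qquad
\varpi_0=\operatorname{Re}\omega(e,e'),\\
\operatorname{Im}\varpi_+=\tfrac12\operatorname{Im}\omega(e,e'),\qquad
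\operatorname{Re}\varpi_+=g(X,Y')-g(Y,X').
\end{gather*}
So $\frac12\varpi_0$, $\operatorname{Re}\varpi_+$ and
$\operatorname{Im}\varpi_+$ are the three parallel K\"ahler forms of $N$, up to
order and signs. A vector field preserving them is a {\bf triholomorphic}
Killing field. On a simply connected open set such a field $Z$ has a
{\bf Hamiltonian}
\[ \mu_\zeta=\zeta^{-1}\mu_++\mu_0+\zeta\mu_-,\qquad
d\mu_\zeta=\iota_Z\varpi_\zeta, \]
and the Hamiltonian determines $Z$.

Every map
\begin{equation}\label{affEqu}
(u,y)\mapsto(\varphi u+c,\varphi y+y_0),\qquad
\varphi\in Sp(V^\tau),\ c\in V,\ y_0\in V^\tau,
\end{equation}
with $\varphi M+c=M$ preserves all $\varpi_\zeta$. It is therefore a
triholomorphic isometry.

\begin{prop}\label{polyProp}
For any $M$, the Hamiltonian of a local triholomorphic Killing field has the
form $\mu_\zeta=f(w_\zeta,\zeta)$, where $f(w,\zeta)$ is a polynomial in
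$w\in V$, $\zeta$ and $\zeta^{-1}$.
\end{prop}
\begin{proof}
On a small connected open set, the Hamiltonians span a finite dimensional
complex space $\mathcal H$. It is stable under the commuting operators
$\partial/\partial y^j$, where the $y^j$ are linear coordinates on $V^\tau$. The
form $d\mu_\zeta$ is a complex linear combination of the $dw^j_\zeta$.
Evaluating on the fibres gives
\begin{equation}\label{holoEqu}
d\mu_\zeta=-i\sum_j\frac{\partial\mu_\zeta}{\partial y^j}\,dw_\zeta^j .
\end{equation}

Let $\mu\ne0$ be a common eigenvector, so that
$d\mu_\zeta=\mu_\zeta\,\lambda(dw_\zeta)$ for some $\lambda\in V^*$. The lowest
power of $\zeta$ in this equation gives $\lambda(du)=0$, and the highest gives
$\lambda(\tau du)=0$. Both hold on an open set, hence on all of $M$ by
analyticity. So $\lambda=0$, and the operators $\partial/\partial y^j$ are
nilpotent on $\mathcal H$.

Fix a point $p$. By (\ref{holoEqu}) and induction on the order of nilpotency,
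$\mu_\zeta$ equals the finite sum
\[ \sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,
(\partial_y^\alpha\mu_\zeta)(p)\,\big(w_\zeta-w_\zeta(p)\big)^\alpha .\qedhere \]
\end{proof}

From now on in this section $M$ is a {\bf cone}, that is, $\C^*M=M$. A simple
cone spans $V$, because its span contains every $T_uM$ and is therefore
invariant under every $J_u$. Put
\[ \aut(M)=\{B\in\fsp(V^\tau)\mid Bu\in T_uM\mbox{ for all }u\in M\}. \]
The quadratic forms $\frac12\omega(Bw,w)$ with $B\in\aut(M)$ are exactly the real
quadratic forms vanishing on $M$. We will use the following fact twice:
\begin{equation}\label{secEqu}
\mbox{a cubic form $f$ with $df=0$ at all points of $M\cup\tau M$ is zero.}
\end{equation}
Indeed, $f(u+u')=f(u)+df_u(u')+df_{u'}(u)+f(u')$ vanishes on the open set
$M+\tau M$.

\begin{prop}\label{killProp}
Let $M$ be a cone spanning $V$.
\begin{itemize}
\item[(i)] The local triholomorphic Killing fields of $N$ are the fields
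$(Bu,By+v)$ with $B\in\aut(M)$ and $v\in V^\tau$.
\item[(ii)] If $2n$ of them commute, and some linear combination of
$\varpi_0,\varpi_\pm$ is nondegenerate on their span, then they span the
translations $V^\tau$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Call a polynomial $f(w,\zeta)$ admissible if $f(w_\zeta,\zeta)$ involves only
the powers $\zeta^{-1},1,\zeta$. Admissibility is preserved by differentiation
in $w$. Since $M$ is a cone, it is also preserved by $w\mapsto rw$, $r>0$, and by
$\zeta\mapsto e^{i\theta}\zeta$. So it suffices to consider $f=\zeta^jf_d(w)$,
where $f_d\ne0$ is homogeneous of degree $d\geq1$.

Differentiating $d-1$ times, we get an admissible $\zeta^j\lambda(w)$ with
$0\ne\lambda\in V^*$. If $j\neq0$, then $\lambda$ vanishes on $M$ or on $\tau M$,
which is excluded. So $j=0$.

For $d=2$, the coefficients of $\zeta^{\mp2}$ show that $f_2$ vanishes on
$M\cup\tau M$. Thus $f_2$ is a complex combination of real quadratic forms
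vanishing on $M$. The case $d=3$ is now excluded by (\ref{secEqu}), and $d>3$ is
excluded by differentiation.

The field $(Bu,By+v)$ has the Hamiltonian
$\frac12\omega(Bw_\zeta,w_\zeta)+i\omega(v,w_\zeta)$. So (i) follows from
Prop.~\ref{polyProp}.

(ii) Let the fields be $Z_a=(B_au,B_ay+v_a)$. Since they commute, we have
$[B_a,B_b]=0$ and $B_av_b=B_bv_a$. Therefore
\[ \varpi_\zeta(Z_a,Z_b)=\omega(B_aw_\zeta+iv_a,B_bw_\zeta+iv_b)
=-\omega(v_a,v_b). \]
By the nondegeneracy assumption, the $v_a$ form a basis of $V^\tau$. Extend
$v_a\mapsto B_a$ to a linear map $w\mapsto B_w$. The trilinear form
$\omega(B_ww',w'')$ is totally symmetric. The partial derivatives of the
corresponding cubic form vanish on $M\cup\tau M$. By (\ref{secEqu}), all $B_a$
are zero.
\end{proof}

\begin{thm}\label{isoThm}
Let $M\subset V$ and $M'\subset V'$ be simple cones. The local isometries from
$N$ to $N'$ are, near each point, exactly the maps
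\begin{align*}
(u,y)&\mapsto(\lambda\varphi u,\ \varphi y+y_0),&\varphi^*\omega'&=\omega,\\
(u,y)&\mapsto(\lambda\varphi\tau u,\ \varphi y+y_0),&\varphi^*\omega'&=-\omega,
\end{align*}
which send an open subset of $M$ into $M'$. Here $\varphi:V\to V'$ is a linear
isomorphism defined over $\R$, $y_0$ is a real vector, and $|\lambda|=1$.
\end{thm}
\begin{proof}
By (\ref{GEqu}), such maps are isometries. Conversely, let $\Psi$ be a local
isometry. By Thm.~\ref{holThm} and analyticity, the local holonomy group is
$Sp(k,l)$. So the parallel 2-forms are spanned by the three K\"ahler forms, and
$\Psi^*$ acts on these by a rotation.

The translations of $N'$ pull back to $2n$ commuting triholomorphic Killing
fields, on which $\Psi^*\varpi_0'$ is nondegenerate. By Prop.~\ref{killProp}
they are the translations of $N$. Hence $\Psi$ preserves the fibres and their
orthogonal distribution $dy=0$. Locally, therefore,
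\[ \Psi(u,y)=(\psi(u),\varphi y+y_0) \]
with $\varphi$ linear.

The K\"ahler forms vanishing on the fibres are those in the plane spanned by
$\operatorname{Re}\varpi_+$ and $\operatorname{Im}\varpi_+$. So the rotation
preserves this plane. Thus, for some $\lambda$ with $|\lambda|=1$,
\[ \Psi^*(\varpi'_0,\varpi'_+)=(\varpi_0,\lambda\varpi_+)\qquad\mbox{or}\qquad
\Psi^*(\varpi'_0,\varpi'_+)=(-\varpi_0,-\lambda\varpi_-). \]
Restricting the first components to the fibres gives
$\varphi^*\omega'=\pm\omega$. Evaluating the second components on a horizontal
and a vertical vector gives $\psi(u)=\lambda\varphi u+c$ or
$\psi(u)=\lambda\varphi\tau u+c$, respectively, with $c$ constant.

Since $M$ and $M'$ are cones, both $u'$ and $u'-c$ are tangent to $M'$ at
$u'=\psi(u)$. So $\omega'(c,u')=0$ on an open subset of $M'$. This subset spans
$V'$, and hence $c=0$.
\end{proof}

\begin{cor}\label{cohomCor}
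Let $M$ be a simple cone. The Lie algebra of local Killing fields of $N$ is
$V^\tau\rtimes(\aut(M)\oplus\R)$, where $\R$ generates $u\mapsto e^{i\theta}u$.
Its cohomogeneity on $N$ is one more than the cohomogeneity of $\aut(M)$ on the
projectivization $P(M)$. In particular, $N$ is not locally homogeneous.

The manifolds of \cite[Thm.~2.3]{Co}, of complex signature $(2,2n)$, have
holonomy $Sp(1,n)$, and their full isometry groups have cohomogeneity exactly
one.
\end{cor}
\begin{proof}
The first claim follows from Thm.~\ref{isoThm}. The function $\gamma(u,u)$ is
invariant. Being a potential for $g$, it is nonzero on a dense set. Its nonzero
level sets in $M$ are circle bundles over open subsets of $P(M)$, whose fibres
are the orbits of $e^{i\theta}$. This gives the cohomogeneity. For the last
claim use Prop.~\ref{cubicProp} and the transitivity on $P(M)$ stated in
\cite[Thm.~2.3]{Co}.
\end{proof}

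\section{A class of homogeneous pseudo hyper K\"ahler manifolds with holonomy
$Sp(k,l)$}
By Cor.~\ref{cohomCor}, a homogeneous example with full holonomy cannot come
from a cone. We use instead the prepotentials of the affine r-map, see
\cite{AC2}.

Let $\Phi=\Phi_2+\Phi_3$ be the sum of a real quadratic and a real cubic form on
$\R^n$. Let $D\subset\R^n$ be a domain on which the Hessian $\Phi''$ is
nondegenerate, of signature $(k,l)$. Put $F=\Phi_3+i\Phi_2$, and let $M_\Phi$ be
the graph of $dF$ over $\R^n+iD$. Its metric is
$2\operatorname{Im}F''(z)=2\Phi''(\operatorname{Im}z)$, so $M_\Phi$ has complex
signature $(k,l)$.

A point $o\in D$ defines a commutative product on $\C^n$ by
\[ \Phi''_o(e\circ e',e'')=\Phi'''(e,e',e''). \]
We write $L_e=e\circ\,\cdot\,$.

\begin{prop}\label{rmapProp}
\begin{itemize}
\item[(i)] Let a Lie group $G_0$ of affine maps act simply transitively on $D$
and preserve $\Phi$ up to affine functions. Then
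$V^\tau\rtimes(\R^n\rtimes G_0)$ acts simply transitively on
$N=M_\Phi\times V^\tau$ by triholomorphic isometries.
\item[(ii)] If the algebra $(\C^n,\circ)$ is simple and
$\operatorname{tr}L_e\ne0$ for some $e$, then $M_\Phi$ is simple.
\end{itemize}
\end{prop}
\begin{proof}
(i) For $a\in\R^n$ and $(\eta\mapsto E\eta+c)\in G_0$ put $f(z)=Ez+a+ic$. These
maps form a group which is simply transitive on $\R^n+iD$.

Since $F(z)=-i\Phi(-iz)$, the function $F(Ez+ic)-F(z)$ is affine. Hence
$\kappa=F\circ f-F$ has degree at most two, and its quadratic part is real. The
canonical lift
\[ (z,p)\mapsto\big(f(z),(E^T)^{-1}(p+d\kappa(z))\big) \]
preserves $M_\Phi$, and its linear part lies in $Sp(V^\tau)$. Now apply
(\ref{affEqu}).

(ii) Over $z=io$, the spaces $T_uM$ and $\tau T_uM$ are the images of the maps
$\iota_\pm(e)=(e,\pm i\Phi''_oe)$. A subspace $W$ invariant under all $J_u$ has
the form $\iota_+W_+\oplus\iota_-W_-$. It is also invariant under the
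derivatives of the projection onto $T_uM$.

Differentiate the section $(e',F''(z)e')$ of $TM$ in the direction $e$. The
result is
\[ (0,\Phi'''(e,e',\cdot))=\tfrac1{2i}(\iota_+-\iota_-)(e\circ e'). \]
Hence $L_eW_+\subset W_-$ for all $e$, and in the same way $L_eW_-\subset W_+$.
So $W_+\cap W_-$ and $W_++W_-$ are ideals. If $0\ne W\ne V$, it follows that
$\C^n=W_+\oplus W_-$. Every $L_e$ exchanges the two summands and so has trace
zero, a contradiction.
\end{proof}

Our cubic forms are modelled on those which de Wit and Van Proeyen
\cite{dWVP} build from Clifford modules. The new point is that the quadratic
form of the Clifford algebra is degenerate, and that its radical acts
nontrivially on the module. One translation is then accompanied by a unipotent
linear map, as in Fried's simply transitive group without translations
\cite{Fri}.

\begin{dof}\label{CliffDef}
A {\bf Clifford datum} consists of
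\begin{itemize}
\item real vector spaces $S$ and $P$ with nondegenerate quadratic forms $b$ and
$|\cdot|^2$, of any signatures,
\item a quadratic form $q\ne0$ on $S$, and
\item an injective linear map $\Gamma:S\to\operatorname{End}P$ with
$\Gamma(s)^*\Gamma(s)=\Gamma(s)\Gamma(s)^*=q(s)\,\mathrm{Id}$.
\end{itemize}
A {\bf symmetry} is a triple
$(\alpha,\varphi,\psi)\in GL(S)\times GL(P)\times O(P)$ such that, for some
$c>0$ and $\lambda\in\R$,
\[ \Gamma(\alpha s)\varphi=\psi\Gamma(s),\quad q\circ\alpha=cq,\quad
|\varphi p|^2=c^{-1}|p|^2,\quad b\circ\alpha=b+\lambda q. \]
The datum is {\bf homogeneous} if there is a Lie group $\Sigma$ of symmetries
for which $(c,\lambda):\Sigma\to\R_+\times\R$ is a diffeomorphism. It is
{\bf simple} if there is no complex subspace $0\ne K\ne S\otimes\C$ with
$\Gamma(K^\perp)\Gamma(K)^*=0$. Here $\perp$ refers to $b$.
\end{dof}

Let $\Xi$ be a second copy of $P$. On $S\oplus P\oplus\R^2\oplus\Xi$, with
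coordinates $(s,p,t,r,\xi)$, define
\begin{align*}
\Phi&=(t-q(s))(r+|p|^2)+|\xi+\Gamma(s)p|^2+b(s)\\
&=b(s)+tr+|\xi|^2+t|p|^2-r\,q(s)+2\langle\xi,\Gamma(s)p\rangle .
\end{align*}
The quartic terms cancel by the Clifford relation. Put $D=\{t>q(s)\}$, and let
$o$ be the point where $t=1$ and all other coordinates vanish. Then
\begin{equation}\label{sigEqu}
\tfrac12\Phi''_o=b(s)+|p|^2+tr+|\xi|^2 .
\end{equation}

\begin{prop}\label{transProp}
For a homogeneous Clifford datum, a solvable Lie group $G_0$ of affine maps acts
simply transitively on $D$ and preserves $\Phi$ up to affine functions. In
particular, $\Phi''$ is nondegenerate on $D$.
\end{prop}
\begin{proof}
Put $Q(s,p)=(-q(s),|p|^2,\Gamma(s)p)$. We use the polynomial coordinates $(s,p)$
and $(T,R,Y)=(t,r,\xi)+Q(s,p)$. In them
\[ \Phi=TR+|Y|^2+b(s),\qquad D=\{T>0\}. \]
Consider three groups of transformations:
\begin{itemize}
\item[1)] the translations of $(s,p)$, with $(T,R,Y)$ fixed;
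\item[2)] for $e\in P$, the map $(s,p)\mapsto(s,p+\Gamma(s)^*e)$ together with
\[ (T,R,Y)\mapsto(T,\ R+2\langle Y,e\rangle-T|e|^2,\ Y-Te); \]
\item[3)] for a symmetry in $\Sigma$, the map $(s,p)\mapsto(\alpha s,\varphi p)$
together with
\[ (T,R,Y)\mapsto(cT,\ c^{-1}(R+\lambda),\ \psi Y). \]
\end{itemize}
In each case, the linear part of the map on $(s,p)$ transforms $Q$ by the linear
part of the map on $(T,R,Y)$. This is immediate from Def.~\ref{CliffDef}. Hence
all these maps are affine in the original coordinates.

The function $\Phi$ changes by an affine function of $s$ in case 1), by zero in
case 2), and by $\lambda T+\lambda q(s)=\lambda t$ in case 3).

The group 1) is normalized by the other two. The group 3) normalizes 2), because
$\varphi\Gamma(s)^*=c^{-1}\Gamma(\alpha s)^*\psi$. So we obtain an action of
\[ G_0=(S\oplus P)\rtimes(P\rtimes\Sigma). \]
This group is solvable, since $\Sigma$ is connected and two dimensional. A unique
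element of type 1) moves a given point of $D$ to $s=p=0$. A unique element of
type 2) then achieves $Y=0$. Finally, $\Sigma$ is simply transitive on the
remaining half plane $\{T>0\}$.
\end{proof}

\begin{prop}\label{simpleProp}
For a simple Clifford datum, the algebra $(\C^n,\circ)$ at $o$ is simple, and
$\operatorname{tr}L_e\neq0$ for some $e$.
\end{prop}
\begin{proof}
We complexify all spaces and let $e_t,e_r$ be the coordinate vectors of $\R^2$.
By (\ref{sigEqu}), the only nonzero products are
\begin{gather*}
e_t\circ p=p,\qquad s\circ p=\Gamma(s)p\in\Xi,\qquad
s\circ\xi=\Gamma(s)^*\xi\in P,\\
p\circ p'=2\langle p,p'\rangle e_r,\qquad s\circ s'=-2q(s,s')e_t,
\end{gather*}
and the elements $p\circ\xi$ and $e_r\circ s$ of $S$ defined by
\[ b(p\circ\xi,s)=\langle\xi,\Gamma(s)p\rangle,\qquad
b(e_r\circ s,s')=-q(s,s'). \]
Thus $L_{e_t}$ is the projection onto $P$, and its trace is nonzero.

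Let $I\neq0$ be an ideal. We first show that $I\cap P\ne0$. Otherwise, applying
$L_{e_t}$ shows that $p=0$ for all elements $(s,p,t,r,\xi)$ of $I$. Multiplying
by some $s'$ with $\Gamma(s')$ invertible shows that $\xi=0$ on $I$ as well.
Multiplying by $p'\in P$ now gives $tp'=0$ and $\Gamma(s)p'=0$ for all $p'$, so
$t=0$ and $s=0$ on $I$. Multiplying by $S$ once more gives $r=0$, because
$q\neq0$. So $I=0$, a contradiction.

Put $K=I\cap S$. If $p\in I\cap P$, then $p\circ\Xi\subset K$, which means that
$\Gamma(K^\perp)p=0$. As some $\Gamma(s)$ is invertible, it follows that
$K\neq0$. Moreover $K\circ\Xi=\Gamma(K)^*\Xi$ lies in $I\cap P$. Hence
$\Gamma(K^\perp)\Gamma(K)^*=0$, and $K=S$ since the datum is simple. The
products listed above now show that $I$ contains $P$, $\Xi$, $e_t$ and $e_r$.
\end{proof}

It remains to find Clifford data which are both homogeneous and simple.

\begin{ex}\label{ex1}
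Let $S=\R^3$ or $S=\R^4$, with coordinates $s_0,s_1,s_2,s_3$, where $s_3=0$ in
the first case. Put
\[ b=s_0s_1\pm s_2^2\pm s_3^2,\qquad q=s_0^2 . \]
Let $\eta\mapsto\bar\eta$ be the antiautomorphism of the exterior algebra
$\Lambda\R^3$ which is $-1$ on $\R^3$. It is $+1$ in degree three. So the top
coefficient of $\bar\eta\wedge\eta'$ is a symmetric bilinear form. Its signature
is $(4,4)$, and exterior multiplication by a vector is skew for it.

Let $P=\Lambda\R^3\oplus P_0$ be the orthogonal sum with any pseudo Euclidean
space $P_0$. Let $\theta_1,\theta_2,\theta_3$ be the exterior multiplications by
the standard basis vectors, extended by zero on $P_0$. Define
\[ \Gamma(s)=s_0+\nu(s),\qquad\nu(s)=s_1\theta_1+s_2\theta_2+s_3\theta_3. \]
Since $\nu^*=-\nu$ and $\nu^2=0$, this is a Clifford datum.

There is a one parameter group of symmetries with $c=1$:
\[ \alpha:s_1\mapsto s_1+\lambda s_0,\qquad
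\varphi=1-\tfrac\lambda2\theta_1,\qquad\psi=1+\tfrac\lambda2\theta_1. \]
For $\kappa>0$ let $\delta$ act as
$\kappa^2\Lambda(\operatorname{diag}(\kappa^{-2},\kappa^{-1},\kappa^{-1}))$ on
$\Lambda\R^3$ and as the identity on $P_0$. It is orthogonal, and conjugation by
$\delta$ multiplies $\theta_1,\theta_2,\theta_3$ by
$\kappa^{-2},\kappa^{-1},\kappa^{-1}$. So
\[ \alpha:(s_0,s_1)\mapsto(\kappa s_0,\kappa^{-1}s_1),\qquad
\varphi=\kappa^{-1}\delta,\qquad\psi=\delta \]
is a symmetry with $c=\kappa^2$ and $\lambda=0$. The second group normalizes the
first, so the datum is homogeneous.

Suppose that $\Gamma(s')\Gamma(s)^*=0$ with $s,s'\ne0$. Then neither factor is
invertible, so $s_0=s_0'=0$ and $\nu(s')\nu(s)=0$. Hence $s$ and $s'$ are
proportional. A subspace $K$ as in Def.~\ref{CliffDef} would therefore satisfy
$\dim K=\dim K^\perp=1$. This is impossible, since $\dim S\ge3$. So the datum is
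simple.
\end{ex}

\begin{ex}\label{ex2}
Let $P$ be the space of real $2\times2$ matrices, with $|p|^2=\det p$. Let $S$
consist of the matrices
\[ s=\begin{pmatrix}s_2&s_1\\0&s_0\end{pmatrix},\qquad
b=s_0s_1\pm s_2^2,\qquad q=\det s,\qquad\Gamma(s)p=sp. \]
The adjoint $\Gamma(s)^*$ is left multiplication by the adjugate $s^\#$. We
identify matrices with left multiplications and write $E_{jm}$ for the matrix
units.

With $n_\lambda=1+\lambda E_{12}$, the triples $\alpha s=sn_\lambda$,
$\varphi=n_\lambda^{-1}$, $\psi=1$ are symmetries with $c=1$. They are
normalized by the following symmetries with $\lambda=0$:
\[ \alpha:(s_0,s_1)\mapsto(cs_0,c^{-1}s_1),\qquad
\varphi=\operatorname{diag}(c^{-1},1),\qquad
\psi=\operatorname{diag}(c^{-1},c). \]
So the datum is homogeneous.

The condition $\Gamma(K^\perp)\Gamma(K)^*=0$ is symmetric in $K$ and $K^\perp$,
so we may assume that $K^\perp$ is a plane. It consists of singular matrices,
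hence it is $\{s_0=0\}$ or $\{s_2=0\}$. Then $K$ is spanned by $E_{12}$ or by
$E_{11}$, respectively. But $E_{11}E_{12}^\#\ne0$ and $E_{12}E_{11}^\#\ne0$. So
the datum is simple.
\end{ex}

\begin{thm}\label{homThm}
Let $k,l\ge10$ and $k+l>20$, or let $\{k,l\}=\{6,7\}$. There is a Lagrangean
pseudo K\"ahler submanifold $M\subset T^*\C^{k+l}$ of complex signature $(k,l)$
such that
\begin{itemize}
\item[(i)] the canonical metric on $T^*M$ has holonomy group exactly $Sp(k,l)$,
and
\item[(ii)] a solvable Lie group acts simply transitively on $T^*M$ by
triholomorphic isometries.
\end{itemize}
\end{thm}
\begin{proof}
By Thm.~\ref{holThm} and Props.~\ref{rmapProp}--\ref{simpleProp}, the manifold
$M_\Phi$ of any homogeneous simple Clifford datum satisfies (i) and (ii). Its
signature is that of (\ref{sigEqu}).

In Example~\ref{ex2} this signature is $(7,6)$ or $(6,7)$. In
Example~\ref{ex1} it is
\[ (10,10)+2\,\operatorname{sign}(P_0)+\epsilon, \]
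where $\epsilon$ is any of $(1,0)$, $(0,1)$, $(1,1)$, $(2,0)$, $(0,2)$. This
gives all pairs with $k,l\ge10$ other than $(10,10)$.
\end{proof}

\begin{rem}
A unipotent group $G_0$ could not give the whole range of Thm.~\ref{homThm}.
Suppose that $G_0$ in Prop.~\ref{rmapProp} is unipotent, that $M_\Phi$ is simple
and that $k\ge l\geq1$. We claim that $k\le2l^2+2l$.

Indeed, $\det\Phi''$ is then constant. So for real $e$ the selfadjoint operator
$L_e$ is nilpotent, and hence has rank at most $2l$. Choose $L_e$ of maximal
rank $\rho$, and let $K$ be its kernel. Maximality gives
$L_{e'}K\subset\operatorname{im}L_e=K^\perp$ for all $e'$, that is,
$\Phi'''(K,K,\cdot)=0$. The resulting map $K\to S^2(\R^n/K)^*$ is injective: a
nonzero vector $e'$ in its kernel would give a subspace invariant under all
$J_u$, spanned by $(e',0)$ and $(0,\Phi''_oe')$. Thus
$k+l\le\rho+\rho(\rho+1)/2\le2l^2+3l$.
\end{rem}

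\begin{rem}\label{openRem}
The metrics of Thm.~\ref{homThm} are not geodesically complete. Since
$\Phi'''(e_t,e_t,\cdot)=0$, the curve $z=it\,e_t$, $y=0$ is a geodesic, and it
leaves $N$ at $t=0$. We do not claim that the bound $10$ is optimal. In
particular, we do not decide whether a non-conical $M$ with $\min(k,l)=1$ can
give a homogeneous metric with holonomy $Sp(k,l)$.
\end{rem}

\section{The holonomy and the isometries of the bundle of intermediate
Jacobians}
Let $X$ be a Calabi Yau 3-fold, that is, a compact K\"ahler 3-fold with holonomy
$SU(3)$. From now on $n=h^{2,1}(X)$ and $V=H^3(X,\C)$.

The lines $H^{3,0}(X_s)$ over the Kuranishi space sweep out a Lagrangean cone
$M_X\subset V$ of complex signature $(1,n)$. Its tangent spaces are
$F^2=H^{3,0}\oplus H^{2,1}$. The bundle of intermediate Jacobians
$\mathcal J\to M_X$ is the quotient of $N=M_X\times V^\tau$ by a lattice of
translations, and it inherits the canonical metric \cite[Thm.~3.5]{Co}. The
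Yukawa coupling is the derivative of $F^2$, so it vanishes identically if and
only if $F^2$ is constant.

\begin{thm}\label{JacThm}
\begin{itemize}
\item[(i)] If the Yukawa coupling of $X$ vanishes identically, then $\mathcal J$
is flat. Otherwise the holonomy group of $\mathcal J$ is $Sp(1,n)$.
\item[(ii)] Let $X$ and $X'$ be of the second kind. Every local isometry between
their bundles of intermediate Jacobians has the form given in
Thm.~\ref{isoThm}. In particular, it induces a local isomorphism of the real
polarized variation of Hodge structure of $X'$ with that of $X$ or with that of
the conjugate manifold.
\end{itemize}
\end{thm}

We use the following theorem of Deligne \cite[1.12--1.13]{De}. \emph{A polarized
complex variation of Hodge structure on a smooth connected quasiprojective
variety is a direct sum of complex subvariations whose underlying local systems
are irreducible.}

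\begin{proof}
If $F^2$ is constant, then $A=0$ and $N$ is flat. Assume that $F^2$ is not
constant. A cone determines its Hodge structures, by $H^{3,0}=\C u$ and
$F^2=T_uM$. So, by Thms.~\ref{holThm} and \ref{isoThm}, it suffices to prove
that $M_X$ is simple.

Since $h^{2,0}=0$, the manifold $X$ is projective, and its polarization extends
to the smooth Kuranishi space. An open subset of a Hilbert scheme therefore
gives a smooth projective family over a smooth connected quasiprojective base
$\mathcal B$, which is submersive onto the Kuranishi space at $X$.

We claim that the monodromy group acts irreducibly on $V$. In Deligne's
decomposition, exactly one summand $V_0$ contains $H^{3,0}$. Being flat, it
contains $M_X$, and hence $F^2$. Any other summand $V_1$ then has only Hodge
types $(1,2)$ and $(0,3)$, so $\tau V_1\subset F^2\subset V_0$. As $V_0$ is
irreducible, this would give $\tau V_1=F^2=V_0$, and $F^2$ would be constant.
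This proves the claim. Applying it to the finite \'etale covers of $\mathcal B$,
we see that every subgroup of finite index of the monodromy group is irreducible
too.

Let $\mathcal A\subset\operatorname{End}V$ be the associative algebra generated
by the $J_u$, $u\in M_X$. By analyticity it contains the Weil operators at all
points of the universal cover of $\mathcal B$. Hence it is normalized by the
monodromy group. The subspace $\operatorname{rad}(\mathcal A)V\neq V$ is then
invariant under the monodromy, so it is zero and $\mathcal A$ is semisimple. The
monodromy permutes the isotypic components of the $\mathcal A$-module $V$, and a
subgroup of finite index fixes each of them. So there is only one:
\[ V=V'\otimes V'',\qquad\mathcal A=\operatorname{End}(V')\otimes1. \]

All the operators $A_e$ lie in $\mathcal A$. Suppose that $\dim V''\ge2$. Take
$e=a\otimes f$ and $e'=a'\otimes f'$ with $f,f'$ linearly independent. Then
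$A_ee'=A_{e'}e$ lies in $(V'\otimes f')\cap(V'\otimes f)=0$. Such pairs span
$V\otimes V$, so $A=0$. This is impossible, as $F^2$ is not constant. Hence
$\mathcal A=\operatorname{End}V$, and $M_X$ is simple.
\end{proof}

\end{document}
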